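\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[english]{babel}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{\sc Singularities of the Polynomial Solutions
of Integrable 2D Contour Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The singular configurations of the Laurent polynomial solutions of the
dispersionless Toda hierarchy with string equation are classified in every
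degree $K$. An arrangement of cusps and double points of arbitrary orders
occurs if and only if it satisfies one explicit inequality. In particular,
Laplacian growth with $K$ harmonic moments can end in cusps of types
$(2,2l_1+1),\dots,(2,2l_c+1)$ if and only if
$\max(c,3)+\sum_j\lfloor l_j/2\rfloor\le K$. The highest cusp has type
$(2,4K-9)$, and all the critical exponents of the $\tau$-function are found.
\end{abstract}

\section{Introduction}

The dispersionless Toda (dToda) hierarchy, supplemented by a string equation,
describes how a plane contour depends on its harmonic moments \cite{MWZ,WZ}.
Its lowest flow is Laplacian growth. The same contours bound the support of
eigenvalues in the large $N$ limit of the normal matrix model with weight
\[
\exp\Big(-\frac1\hbar\,\mathrm{tr}\big(MM^\dagger-V(M)-V(M)^\dagger\big)\Big),
\qquad V(z)=\sum_{k=1}^K t_kz^k .
\]
For a potential of degree $K$, a simply connected support is bounded by the
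image of the unit circle under a Laurent polynomial
\begin{equation}\label{z}
z(p)=rp+u_0+\frac{u_1}{p}+\dots+\frac{u_{K-1}}{p^{K-1}},
\qquad r>0,\quad u_{K-1}\ne0 .
\end{equation}
Mart\'{\i}nez Alonso and Medina \cite{MM} constructed solutions of this form
for every $K$; see also \cite{EF}. For the monomial potential $t_Kz^K$ they
studied the $\tau$-function and showed that the evolution stops at a curve
with $K$ cusps, which are of type $(2,3)$. The problem considered here is to
find all the singular curves in which a solution \eqref{z} can end.

The local theory is well developed. The only singularities are cusps and
tangential double points \cite{Sa}. Higher cusps were exhibited in \cite{Ho},
and their scaling was related to the dispersionless KdV hierarchy in
\cite{TWZ}; see \cite{Ch} for rigorous results. Global restrictions come from
iterating the Schwarz reflection, a method introduced by Lee and Makarov
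\cite{LM1}. They also constructed curves with $K$ cusps and $K-3$ double points
\cite{LM2}. The curves with $K$ cusps were then classified by Lazebnik, Makarov
and Mukherjee \cite{LMM1,LMM2}, and all their singularities are of the lowest
order. Higher cusps arise in other families of Schwarz reflections in
\cite{LLM,LMaM}. The closest result to ours is due to Rashmita and Mukherjee
\cite[Theorem A]{RM}. Under a nondegeneracy assumption, their bound for general
quadrature domains gives, for the curves \eqref{z},
\begin{equation}\label{RM}
\sum_{\rm cusps}\lfloor l/2\rfloor+\sum_{\rm double\ points}m\le K-3,
\end{equation}
where a cusp has type $(2,2l+1)$ and the branches at a double point meet with
multiplicity $2m$. As far as we know, it has not been determined which
configurations of higher singularities exist in a given degree, nor whether
\eqref{RM} is attained by a single cusp.

In this paper we add one term to the left side of \eqref{RM} and prove that the
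resulting inequality is necessary and sufficient (Theorem \ref{T1}). We then
show that the end points of Laplacian growth are exactly the singular curves
without double points, and we obtain the behaviour of the $\tau$-function at
each of them (Theorem \ref{T2}). The existence proof adapts the David surgery
of \cite{Ha,LMMN}, and it does not give closed formulas for the coefficients.
We combine it with a transversality theorem for singularities of any order,
whose proof is modelled on the contraction argument of Thurston and Epstein
\cite{Ep}.

\section{Polynomial contours and their diagrams}

Throughout, $K\ge3$. Let $\D$, $\T$ and $\E$ be the unit disc, the unit circle
and its exterior (including $\infty$). Put
\[
\eta(p)=1/\bar p,\qquad w(p)=\overline{z(\eta(p))}.
\]
We call \eqref{z} a \emph{polynomial curve of degree $K$} if it is univalent
in $\E$. We write $\Omega=z(\E)$, and call $D=\C\setminus\Omega$ the
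\emph{droplet}. The Schwarz function $S=w\circ z^{-1}$ defines the times by
\[
S(z)=\sum_{k=1}^K k\,t_kz^{k-1}+\frac sz+O(z^{-2}),\qquad z\to\infty .
\]
The area of $D$ is $\pi s$, and $Kt_Kr^{K-1}=\bar u_{K-1}$.

It is useful to complexify. We let $z$ and $w$ be independent Laurent
polynomials, with exponents in $[1-K,1]$ and $[-1,K-1]$, such that the
coefficients of $p$ in $z$ and of $p^{-1}$ in $w$ have a common value $r$. The
\emph{real} pairs are the fixed points of the involution
$(z,w)\mapsto(\overline{w\circ\eta},\overline{z\circ\eta})$. The map
$\Phi(z,w)=(s,t,\bar t)$ is holomorphic. For a variation of $(z,w)$ put
\begin{equation}\label{H}
\delta w\,\d z-\delta z\,\d w=H(p)\,\frac{\d p}{p}.
\end{equation}
The exponents of $H$ lie in $[-K,K]$. Integration by parts gives
\begin{equation}\label{dt}
\delta s=\oint H\,\frac{\d p}{2\pi i p},\qquad
k\,\delta t_k=\oint z^{-k}H\,\frac{\d p}{2\pi i p},\qquad
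k\,\delta \bar t_k=\oint w^{-k}H\,\frac{\d p}{2\pi i p},
\end{equation}
with a large circle in the second integral and a small one in the third. These
triangular relations identify $H$ with $(\delta s,\delta t,\delta\bar t)$. The
direction $\partial_s$ corresponds to $H=1$, which is the string equation.

At a smooth curve $\Phi$ is locally invertible (see \eqref{ker} below). Its
inverse solves the dToda hierarchy, with a $\tau$-function such that
\begin{equation}\label{tau}
\partial_s^2\log\tau=\log r^2
\end{equation}
(see \cite{WZ,MM}). Every polynomial curve is the limit of the smooth ones
$z(Rp)$ as $R\downarrow1$. By a \emph{growth solution} we mean a maximal family
of smooth polynomial curves, parametrized by $s$, with $t_1,\dots,t_K$ fixed.

\subsection*{Singular points}

A point of $z(\T)$ is \emph{regular} if it has one preimage on $\T$ and
$z'\neq0$ there. The image of a half-neighbourhood of a point of $\T$ fills an
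angle equal to $\pi$ times the local degree. Hence any other point is a
\emph{cusp}, with one preimage at which $z'$ has a simple zero, or a
\emph{double point}, with two preimages at which $z'\ne0$.

Near each such preimage $p_0$ we use the coordinate $p=p_0e^{-i\theta}$, in
which $\E$ is $\im\theta>0$ and $\eta$ is complex conjugation. Let $\iota_z$ be
the nontrivial germ with $z\circ\iota_z=z$ that fixes $p_0$ (for a cusp) or
sends it to the other preimage (for a double point). Define $\iota_w$ in the
same way from $w$, so that $\iota_w=\eta\iota_z\eta$ for a real pair. The
function $g=(\iota_z-\iota_w)/2i$ equals $\im\iota_z$ on the real axis.
Univalence forces $g\le0$ there, and $\iota_z'(0)<0$.

The function $g$ is not identically zero. Otherwise, by L\"uroth's theorem,
$z$ and $w$ would factor through a rational map of degree at least two. Its
fibre through $\infty$ consists of poles of $z$, so it is $\{0,\infty\}$. The
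map is unramified at both points, since $z$ has a simple pole at $\infty$ and
$w$ has one at $0$. The two poles of $z$ would then have equal order, which
means $K=2$. So there are finitely many singular points, and at each of them
\begin{equation}\label{g}
g(\theta)=-b\,\theta^{2\nu}+\cdots,\qquad b>0 .
\end{equation}
We call $\nu\geq 1$ the \emph{order}, and write $\nu=l$ for cusps and $\nu=m$
for double points.

The germs $\iota_z,\iota_w$ persist for all nearby complex pairs. Near a cusp,
let $a$ be the critical value of $z$ and expand
\begin{equation}\label{beta}
w=E(z)+\sum_{j\ge0}\beta_j\,\xi^{2j+1},\qquad \xi^2=z-a,
\end{equation}
with $E$ holomorphic. Near a double point, write the branches as
$w=\varphi_1(z)$ and $w=\varphi_2(z)$, and put $\Delta=\varphi_1-\varphi_2$.
Factoring $w\circ\iota_z-w=w\circ\iota_z-w\circ\iota_w$ shows that, up to a
nonvanishing factor,
\begin{equation}\label{unit}
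g\ \text{ equals }\ \sum_{j\geq0}\beta_j\xi^{2j}\ \text{ near a cusp,}
\quad\text{and }\ \Delta(z)\ \text{ near a double point.}
\end{equation}
Thus a cusp of order $l$ has type $(2,2l+1)$, and the branches at a double
point of order $m$ have intersection multiplicity $2m$.

\subsection*{Statement of the results}

A \emph{diagram} $\Gamma$ consists of finitely many marked points on $\T$ and
finitely many disjoint chords, whose endpoints are not marked. Each marked
point carries an integer $l\ge1$ and each chord an integer $m\ge1$. Diagrams
are taken up to orientation preserving homeomorphisms. The chords cut the disc
into \emph{faces}. The \emph{corners} of a face $F$ are the marked points and
chords on its boundary, and $k_F$ denotes their number. We define
\begin{equation}\label{wt}
\wt(\Gamma)=\sum_{\rm marked\ points}\lfloor l/2\rfloor+\sum_{\rm chords}m
+\sum_{\rm faces}\max(k_F-3,0).
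\end{equation}

A polynomial curve has a diagram: mark the preimages of the cusps, join the two
preimages of each double point, and record the orders. The chords do not cross,
because $z$ is injective in $\E$. The faces correspond to the components of the
interior of $D$. These are Jordan domains, and we denote them by the same
letter $F$.

\begin{theorem}\label{T1}
A diagram $\Gamma$ is the diagram of a polynomial curve of degree $K$ if and
only if
\[
\wt(\Gamma)\le K-3 .
\]
In that case the curves with diagram $\Gamma$ form a real-analytic submanifold
of the space of coefficients, of codimension $\sum l+\sum(2m-1)$.
\end{theorem}

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(a)] Every growth solution of degree $K$ ends at a finite value $s_*$,
where it converges to a polynomial curve with at least one cusp and no double
point. Conversely, each such curve is the end point of exactly one growth
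solution.
\item[(b)] There is a growth solution of degree $K$ which ends with exactly
$c\geq1$ cusps, of orders $l_1,\dots,l_c$ in this cyclic order, if and only if
\begin{equation}\label{cuspineq}
\max(c,3)+\sum_{j=1}^c\lfloor l_j/2\rfloor\le K .
\end{equation}
\item[(c)] If $l$ is the largest order of a cusp of the final curve, there is
a constant $C>0$ such that, as $s\uparrow s_*$,
\[
\partial_s^2\log\tau=\log r_*^2-C\,(s_*-s)^{1/(l+1)}\,(1+o(1)).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
The cusps formed by growth solutions of degree $K$ are exactly those of types
$(2,3),(2,5),\dots,(2,4K-9)$. The exponents that occur in
Theorem~\ref{T2}(c) are exactly $\frac12,\frac13,\dots,\frac1{2K-4}$.
\end{corollary}

The solutions of \cite{MM} with monomial potential are the case $c=K$, $l_j=1$
of \eqref{cuspineq}. As an illustration take $K=4$. Growth can end with one to
four cusps of type $(2,3)$. It can also end with one cusp of type $(2,5)$ or
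$(2,7)$ together with at most two of type $(2,3)$. There are no other endings.
Moreover, a quartic polynomial curve cannot have a double point with three
cusps on the same side of it, although \eqref{RM} allows this.

The highest cusps are missed by the usual mirror symmetric ansatz. If the
coefficients are real, $\im z(e^{-i\theta})$ is a nonzero sine polynomial of
degree at most $K-1$. It vanishes at $\theta=0,\pi$ to order at most $2K-3$, so
a cusp on the axis has $l\le K-2$. The true maximum is $l=2K-5$.

\section{Singular solutions}

The first three subsections prove Theorem \ref{T1}, and the last two prove
Theorem \ref{T2}.

\subsection*{Counting critical points}

The Schwarz reflection $\sigma=z\circ\eta\circ z^{-1}$ is antimeromorphic in
$\Omega$ and extends to $\partial\Omega$ as the identity. The map
$\sigma:\sigma^{-1}(\Omega)\to\Omega$ is proper, and all points near $\infty$
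tend to $\infty$ under iteration. The function $z'$ has $K$ zeros in
$\C\setminus\{0\}$, all in $\overline\D$. So if there are $c$ cusps, $\sigma$
has $K-c$ finite critical points counted with multiplicity. They are the points
$z(\eta(q))$ with $z'(q)=0$ and $q\in\D$.

The next two lemmas locate these critical points. Statements of this kind are
proved in \cite{RM}. We give proofs that need no nondegeneracy assumption.

\begin{lemma}\label{Lpetal}
At a cusp of order $l$, the map $\sigma^2$ has $l-1$ attracting petals in
$\Omega$, and their directions form $\lfloor l/2\rfloor$ cycles under $\sigma$.
At a double point of order $m$ there are $2m-2$ petals and $m-1$ cycles. Every
$\sigma^2$-orbit in $\Omega$ that converges to the singular point enters exactly
one petal. Each cycle of directions attracts a critical point of $\sigma$.
\end{lemma}

\begin{proof}
An orbit that stays near the singular point lifts under $z$ to an orbit of
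$\iota_z\circ\eta$ in $\E$. By \eqref{g}, the second iterate of this map is
\[
\iota_z^{-1}\circ\iota_w(\theta)=\theta-i\kappa\,\theta^{2\nu}+\cdots,
\qquad\kappa=-2b/\iota_z'(0)>0 .
\]
Its attracting directions are $\arg\theta=(4j-1)\pi/(4\nu-2)$. None is real,
and those in the upper half plane are given by $j=1,\dots,\nu-1$. The map
$\iota_z\circ\eta$ sends $j$ to $\nu-j$, and at a double point it also exchanges
the two preimages. The Leau--Fatou theorem \cite[\S10]{Mi} now gives all the
assertions but the last.

Let $f$ be the inverse Fatou coordinate of a petal. It is defined in a right
half plane and satisfies $\sigma^2(f(\zeta))=f(\zeta+1)$. If the cycle attracts
no critical point, then $f$ avoids the critical values of the proper map
$\sigma^2:\sigma^{-2}(\Omega)\to\Omega$. Repeated lifting then extends $f$ to an
entire function. Its values do not escape to $\infty$ under iteration, so it is
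bounded. This contradicts Liouville's theorem.
\end{proof}

For a face $F$, let $F^0$ be the union of $F$ and the regular points of
$\partial F$. Let $X_F$ be the set of points of $\Omega$ whose orbit reaches
$F^0$. The sets $X_F$ are bounded and pairwise disjoint, and they do not meet
the orbits of Lemma \ref{Lpetal}.

\begin{lemma}\label{Lface}
If $k_F\in\{1,2\}$, then $X_F$ contains at least $3-k_F$ critical points of
$\sigma$, counted with multiplicity.
\end{lemma}

\begin{proof}
Suppose not. In each case we construct a bounded nonconstant entire function.
Write $R(\zeta)=\bar\zeta+2i$ for the reflection in the line $\im\zeta=1$.

First let $k_F=1$, and suppose that $F$ contains no critical value of $z$. Let
$f$ map $\im\zeta<1$ conformally onto $F$, with $\infty$ going to the corner.
It extends analytically across the boundary line. By monodromy $f=z\circ G$,
where $G$ maps the line to $\T$ and the half plane to $\D$. Then
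$z\circ\eta\circ G\circ R$ continues $f$ to $\im\zeta>1$, with values in $X_F$.
This is the required function.

In the remaining cases we define $f$ on the strip $|\im\zeta|\le1$. If $k_F=2$,
let $f$ be a conformal map onto $F$ which sends the two ends to the corners. If
$k_F=1$, then $X_F$ contains exactly one critical point, which is simple and
has its critical value $v$ in $F$. We then put $f(\zeta)=\phi(\zeta^2)$. Here
$\phi$ maps the parabolic region $\{\zeta^2:|\im\zeta|<1\}$ conformally onto
$F$, sending $0$ to $v$ and $\infty$ to the corner. In both cases the boundary
lines go to regular points of $\partial F$.

Assume that $f$ has been continued to $|\im\zeta|\le2n+1$, with values in $X_F$
for $|\im\zeta|>1$. The only critical value of $z$ that $f$ can take is $v$. It
is taken only at $\zeta=0$, with multiplicity two. Hence all local branches of
$z^{-1}\circ f$ are holomorphic. So there is a holomorphic lift $G$ on this
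strip, with $z\circ G=f$, which maps the line $\im\zeta=1$ into $\T$.

Suppose that $G$ takes a value in $\T$ on the line $\im\zeta=-1$. By analytic
continuation it maps this whole line into $\T$. Then
$z\circ\eta\circ G\circ R$ continues $f$ to $1\le\im\zeta\le3$, and
$f(x+3i)=f(x-i)$ for real $x$. So $f$ extends to a bounded entire function of
period $4i$.

Otherwise $G$ takes no value in $\T$ for $\im\zeta<1$, and so it maps this part
of the strip into $\D$. Then $z\circ\eta\circ G\circ R$ continues $f$ to
$1<\im\zeta\le2n+3$, with values in $X_F$. The same argument applies to the
lower side of the strip. By induction $f$ is entire and bounded.
\end{proof}

We can now prove that the inequality of Theorem \ref{T1} is necessary. The
empty diagram has weight $0$. For any other diagram all $k_F$ are positive, and
the two lemmas give
\[
K-c\ \ge\ \sum\lfloor l/2\rfloor+\sum(m-1)+\sum_F\max(3-k_F,0).
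\]
If there are $n$ chords, there are $n+1$ faces, and $\sum_F(k_F-3)=c-n-3$.
Since $\max(3-k,0)=\max(k-3,0)-(k-3)$, the last inequality is
$K\ge\wt(\Gamma)+3$.

\subsection*{Independent deformations}

Fix a polynomial curve. To each of its singular points we attach holomorphic
functions of the nearby pairs $(z,w)$:
\begin{equation}\label{eqs}
\begin{array}{ll}
\beta_0,\dots,\beta_{l-1}&\text{at a cusp of order }l,\\[2pt]
\Delta(a),\Delta'(a),\dots,\Delta^{(2m-2)}(a)&\text{at a double point of order }m.
\end{array}
\end{equation}
In the second line $a$ is the nearby zero of $\Delta^{(2m-1)}$. By
\eqref{unit}, the functions attached to a point vanish if and only if
$\iota_z-\iota_w$ still has a single zero, of multiplicity $2\nu$. This
condition is invariant under the real involution. It is also unchanged if $z$
or $w$ is composed with a local biholomorphism.

\begin{proposition}\label{Ptrans}
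The differentials of all the functions \eqref{eqs} are linearly independent.
\end{proposition}

\begin{proof}
The functions are invariant under rescalings of $p$, so we may let the
coefficients $r$ of $z$ and of $w$ vary independently. Suppose that a
nontrivial linear combination $\Lambda$ of the differentials vanishes. Let
$\Sigma\subset\T$ be the set of preimages of the singular points. Since
$\Lambda$ involves only finite jets on $\Sigma$, it is defined on germs and has
the form
\[
\Lambda(\delta z,\delta w)=\sum_{q\in\Sigma}\operatorname{Res}_q
(\cA\,\delta z+\cB\,\delta w)\,\d p .
\]
Here $\cA,\cB$ are rational, vanish at $\infty$, and have poles only in
$\Sigma$. They have three local properties.
\begin{enumerate}
\item[(i)] For $\delta z=0$, the differentials at a cusp are the coefficients
of $\xi,\xi^3,\dots,\xi^{2l-1}$ in $\delta w$. At a double point they are the
derivatives of $\delta\Delta$ of orders $0,\dots,2m-2$. Hence $\cB\not\equiv0$,
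and its poles have order at most $2l$ and $2m-1$ respectively.
\item[(ii)] The functions \eqref{eqs} do not depend on the parametrization, so
$\Lambda(fz',fw')=0$ for all germs $f(p)$. Hence $\cA z'+\cB w'$ has no pole on
$\Sigma$.
\item[(iii)] By the invariance noted above,
$\Lambda(f(z),0)=\Lambda(0,f(w))=0$ for all germs $f$ at the singular values.
\end{enumerate}
We apply $\Lambda=0$ to monomials and use the residue theorem. This gives
\[
\cA=O(p^{K-1}),\quad \cB=O(p)\quad\text{at }0;\qquad
\cA=O(p^{-3}),\quad \cB=O(p^{-K-1})\quad\text{at }\infty .
\]
So $\cA z'$ and $\cB w'$ are $O(p^{-1})$ at $0$ and $O(p^{-3})$ at $\infty$. By
(ii), their sum is zero. Consider the measure
\[
\mu=|\cA z'|\,\d A(p)=|\cB w'|\,\d A(p),
\]
where $\d A$ is area. It has positive density almost everywhere, and it is
finite outside any neighbourhood of $\Sigma$.

The trace $\sum_{z(p)=y}\cA(p)/z'(p)$ is a rational function of $y$. It is
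holomorphic off the singular values, being the trace of a holomorphic
differential. It is holomorphic at the singular values by (iii), and it tends
to $0$ at $\infty$. Hence it vanishes identically. A point $y\in\Omega$ has one
preimage in $\E$ and all the others in $\D$. The triangle inequality and a
change of variables therefore give
\begin{equation}\label{mass}
\mu\big(\E\cap z^{-1}(Y)\big)\le\mu\big(\D\cap z^{-1}(Y)\big)
\qquad\text{for every Borel set }Y\subset\Omega .
\end{equation}
The same holds for $w$, with $\D$ and $\E$ exchanged and $\Omega$ replaced by
its complex conjugate.

Let $Q$ be the union of the discs of radius $\varepsilon^2$ about the cusps and
of radius $\varepsilon$ about the double points. Let $Q'$ be the union of their
images under the corresponding germs $E$ and $\varphi_1$. Let $N$ and $N'$ be
the unions of the components of $z^{-1}(Q)$ and $w^{-1}(Q')$ that meet
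$\Sigma$. The other components have total mass $o(1)$ as $\varepsilon\to0$.

Near a point of $\Sigma$ of order $\nu$, use the coordinate $\xi$ or $z-a$.
Then $N$ is a disc of radius $\varepsilon$. Since $w-E(z)=O(\xi^{2l+1})$ and
$\Delta=O((z-a)^{2m})$, the boundary of $N'$ lies within $O(\varepsilon^{2\nu})$
of the boundary of $N$. By (i), the density of $\mu$ is
$O(\varepsilon^{1-2\nu})$ there. So the symmetric difference of $N$ and $N'$
has mass $O(\varepsilon^2)$.

Now \eqref{mass} with $Y=\Omega\setminus Q$, and its counterpart for $w$, give
\begin{align*}
\mu(\E\setminus N)+\mu\big(z^{-1}(D\setminus Q)\big)&\le\mu(\D\setminus N)+o(1),\\
\mu(\D\setminus N')&\le\mu(\E\setminus N')+o(1).
\end{align*}
All the terms are finite. Adding the two inequalities, we find
$\mu(z^{-1}(D\setminus Q))\to0$. This is impossible, because $D$ has interior
points.
\end{proof}

\begin{lemma}\label{Lstab}
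Let $z$ be a real Laurent polynomial \eqref{z} close enough to the fixed curve.
Suppose that at each singular point one of the following holds: the functions
\eqref{eqs} vanish, or the point is a cusp of order $1$ and the critical point
has moved into $\D$. Then $z$ is a polynomial curve. Its diagram is the
original one with the cusps of the second kind erased.
\end{lemma}

\begin{proof}
By compactness, two points of $\overline\E$ with the same image lie near
$\Sigma$ and are related by $\iota_z$. Also $\re\iota_z'<0$ near $\Sigma$. So
$z$ is univalent in $\E$ provided that $g\le0$ on the real axis in each chart.
Its singular points then correspond to the real zeros of $g$.

In the first case $g$ has a single zero, of multiplicity $2\nu$. This zero is
real by symmetry, and \eqref{g} gives $g\le0$. In the second case let
$\theta=x-i\epsilon$, $\epsilon>0$, be the critical point. It is fixed by the
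involution $\iota_z$, so $g(x)=-2\epsilon+O(\epsilon^2)$ and
$g'(x)=O(\epsilon)$. By \eqref{g} with $\nu=1$, the function $g''$ is bounded
above by a negative constant. Hence $g<0$.
\end{proof}

We draw two conclusions. First, by Proposition \ref{Ptrans} the functions
\eqref{eqs} define a complex submanifold, which is invariant under the real
involution. Its real points form a real-analytic submanifold of codimension
$\sum l+\sum(2m-1)$. By Lemma \ref{Lstab} they are curves with the same diagram
as the fixed one. Conversely, consider a nearby curve with this diagram. Over
all the charts, its functions $g$ have as many real zeros as those of the fixed
curve, both with and without multiplicity. So each chart contains a single
zero, and the functions \eqref{eqs} vanish. This proves the last assertion of
Theorem \ref{T1}.

Second, at a cusp of order $1$ let $\chi$ be the difference of the critical
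points of $z$ and $w$ in the coordinate $\theta$, divided by $2i$. This is
$\beta_0$ times a nonvanishing factor. On real pairs it is the imaginary part
of the critical point of $z$. By Proposition \ref{Ptrans} we can make any
chosen set of the functions $\chi$ small and negative, while the functions
attached to all other singular points remain zero. By Lemma \ref{Lstab}:
\begin{equation}\label{erase}
\parbox{0.82\textwidth}{\emph{If a diagram occurs in degree $K$, so does every
diagram obtained from it by erasing marked points of order $1$.}}
\end{equation}

\subsection*{Solutions with a prescribed diagram}

Let $\wt(\Gamma)\le K-3$. We add marked points of order $1$ to the faces with
$k_F<3$, which does not change the weight. Each further marked point of order
$1$ raises the weight by one. So by \eqref{erase} we may assume that
\begin{equation}\label{full}
k_F\ge3\ \text{ for all }F,\qquad \wt(\Gamma)=K-3 .
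\end{equation}
We shall build an antiholomorphic polynomial from $\Gamma$ and turn it into a
Schwarz reflection. For diagrams with $K$ ordinary cusps and $K-3$ ordinary
double points, this is the method of \cite[\S12]{LMMN}. The new feature is a
set of extra Fatou components attached at the corners, which become the petals
of Lemma \ref{Lpetal}. We use three known results.

\begin{enumerate}
\item[(P)] (Poirier \cite[Theorem 5.1]{Po}, in a special case.) Take a finite
plane tree with rational angles between the edges at each vertex, and local
degrees $\deg v\geq1$, not all equal to $1$. Take an automorphism of the tree
which multiplies the angles at each vertex $v$ by $-\deg v$. Call $v$ a
\emph{Julia vertex} if all the vertices of its cycle have degree $1$. Suppose
that no edge joins two Julia vertices, and that the angles at a Julia vertex of
valence $n$ are multiples of $2\pi/n$. Then these data are realized by an
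antiholomorphic polynomial of degree $1+\sum(\deg v-1)$, acting on the Hubbard
tree spanned by a finite invariant set that contains its critical points.

\item[(D1)] (\cite[Theorems A and 4.9]{LMMN}.) Let $\Pi_k\subset\overline\D$ be
the closed regular ideal $k$-gon, $k\ge3$. Let $\rho_k$ act on each piece of
the disc cut off by $\Pi_k$ as the reflection in the adjacent side. Let
$B(\zeta)=(3\zeta^2+1)/(\zeta^2+3)$. There are homeomorphisms $h_k$ and $h$ of
$\overline\D$, David in $\D$, whose boundary values conjugate
$\bar\zeta^{\,k-1}$ to $\rho_k$ and $\zeta^2$ to $B$, respectively. Here
\emph{David} means that the map is in $W^{1,1}_{\rm loc}$ and its Beltrami
coefficient $\varsigma$ satisfies
$\operatorname{area}\{|\varsigma|>1-\epsilon\}\le Ce^{-\alpha/\epsilon}$ for
some $C,\alpha>0$.

\item[(D2)] (See \cite[\S2]{LMMN}.) Every coefficient on the sphere that
satisfies this area bound belongs to a David homeomorphism. Two David maps of a
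domain with the same coefficient differ by a conformal map. A conformal map of
a quasidisc onto $\D$, followed by a David map, is David. The image of the
boundary of a John domain under a David homeomorphism of the sphere is locally
removable for conformal homeomorphisms.
\end{enumerate}
The boundary map of $h$ is unique, so it fixes $1$ and commutes with complex
conjugation. All orbits of $B$ in $\D$ tend to its parabolic fixed point $1$.

\medskip\noindent\emph{Step 1: the polynomial.}
Place a vertex $o_F$ in each face and a vertex $x$ at each corner. Join $o_F$
to the corners of $F$, with equal angles $2\pi/k_F$. Put $n_x=l$ at a marked
point and $n_x=2m$ at a chord. Attach new edges at $x$ until it has $n_x$ edges
$e_j$, $j\in\mathbb Z/n_x$, labelled in cyclic order and at equal angles. Do
this so that $e_0$ leads to a vertex $o_F$, and so does $e_m$ in the case of a
chord. Each of the other edges $e_j$ ends at a new leaf $y_{x,j}$.

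The automorphism fixes all $o_F$ and all $x$, and sends $y_{x,j}$ to
$y_{x,-j}$. Put $\deg o_F=k_F-1$, and $\deg y_{x,j}=2$ for $0<j\le n_x/2$. All
other degrees are $1$. The angle condition holds at $o_F$ because
$-(k_F-1)/k_F\equiv1/k_F\pmod 1$, and it is clear elsewhere. The Julia vertices
are the corners, and no two of them are adjacent. So (P) gives an
antiholomorphic polynomial $P$. By \eqref{full} its degree is
\[
1+\sum_F(k_F-2)+\sum\lfloor l/2\rfloor+\sum(m-1)=\wt(\Gamma)+2=K-1 .
\]

All critical points of $P$ are periodic, so $P$ is hyperbolic and its Julia set
$J$ is connected. Hence $J$ has area zero, the bounded Fatou components are
quasidiscs, and the basin of $\infty$ is a John domain \cite{CG}. The periodic
bounded components are the \emph{face components} $U_F\ni o_F$ and the
\emph{leaf components} $U_{x,j}\ni y_{x,j}$.

Each edge is the closure of an internal ray. Indeed, an edge from a centre to a
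corner $x$ starts with an internal ray. This ray lands at a repelling fixed
point $x'$ of $P^2$. If $x'\ne x$, then $P^2$ is a homeomorphism of the arc
$[x',x]$ with two repelling endpoints. It must have a nonrepelling fixed point
inside the arc. That point is superattracting and hence a vertex, which is
absurd.

Choose B\"ottcher coordinates $\phi_U:\overline U\to\overline\D$ on the periodic
components, with $\phi_U(x)=1$ when $U=U_{x,j}$. In these coordinates $P$ is
$\bar\zeta^{\,k_F-1}$ on $U_F$, and the corners of $F$ are its $k_F$ fixed points
on the circle. On a leaf component $P$ is $\bar\zeta^{\,2}$ or $\bar\zeta$.

\medskip\noindent\emph{Step 2: the surgery.}
Put $\psi_U=h_{k_F}\circ\phi_U$ on a face component and $\psi_U=h\circ\phi_U$ on
a leaf component. In the charts $\psi_U$, replace the three model maps by
$\rho_{k_F}$, $\overline{B(\zeta)}$ and $\bar\zeta$, respectively. Keep $P$
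everywhere else. By (D1) the boundary values are unchanged. We obtain a
continuous map $\sigma_0$, defined outside the interiors of the polygons
$\psi_{U_F}^{-1}(\Pi_{k_F})$, and equal to the identity on their boundaries.

Every other bounded Fatou component $V$ is mapped bijectively onto a periodic
one $U$ by a first iterate $P^n$. Put $\psi_V=\psi_U\circ P^n$, followed by
complex conjugation if $n$ is odd. Let $\varsigma$ be the Beltrami coefficient
of $\psi_V$ on each bounded component $V$, and $0$ elsewhere.

We check the David bound for $\varsigma$. It holds on the periodic components
by (D2). For nonperiodic $V$, the component $P^{n-1}(V)$ is one of finitely many
nonperiodic preimages of periodic components. Its closure has a simply
connected neighbourhood which avoids the postcritical set. By Koebe's theorem
the maps $P^n:V\to U$ therefore have uniformly bounded distortion. So
\[
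\operatorname{area}\big(V\cap\{|\varsigma|>1-\epsilon\}\big)
\le C e^{-\alpha/\epsilon}\operatorname{area}(V),
\]
with $C,\alpha$ independent of $V$. Summing over $V$ gives the bound.

Let $\Psi$ be a David homeomorphism with coefficient $\varsigma$ which fixes
$\infty$. Put $\sigma=\Psi\sigma_0\Psi^{-1}$. Let $\Omega$ be the complement of
the images under $\Psi$ of the closed polygons. By (D2) the maps
$\Psi\circ\psi_V^{-1}$ are conformal, and $\Psi$ is conformal in the basin of
$\infty$. Hence $\sigma$ is antimeromorphic in $\Omega\setminus\Psi(J)$.

Near a point of $J$ other than a corner, $\sigma_0$ is injective. Indeed, $P$ is
injective there, and it has been changed only inside finitely many Jordan
domains, by local homeomorphisms with the same boundary values. By the
removability statement in (D2), $\sigma$ is antimeromorphic in all of $\Omega$.

The polygons meet $J$ only at their corners, and they touch each other as the
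tree prescribes. So $\Omega$ is a simply connected domain with locally
connected boundary. Let $z:\E\to\Omega$ be its Riemann map, with
$z(\infty)=\infty$ and $r>0$. Since $\sigma$ is the identity on
$\partial\Omega$, the formula $\sigma\circ z\circ\eta$ continues $z$
meromorphically to $\D$. The only pole of $\sigma$ is $\infty$, and it has order
$K-1$. Hence $z$ is a polynomial curve of degree $K$, with Schwarz reflection
$\sigma$.

\medskip\noindent\emph{Step 3: the singular points.}
The double points of $z$ are the corners shared by two polygons. Among the other
boundary points, the regular ones are those near which $\sigma$ maps $\Omega$
into $D$. (At a cusp this fails, because $\iota_z\eta(i\epsilon)\approx
i\epsilon$.) The property holds on the open sides of the polygons. It fails at
the corners, which are limits of points of the basin of $\infty$. So $z$ has the
marked points and chords of $\Gamma$, in the same cyclic order.

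It remains to find the order at a corner $x$. A petal at $\Psi(x)$ is connected,
open and invariant under $\sigma^2$. It does not meet $\Psi(J)$, which is the
boundary of the basin of $\infty$. So it lies in $\Psi(U)$ for a periodic
bounded component $U$. This is not a face component, since every orbit of
$\rho_k$ in $\D$ reaches $\Pi_k$. All $\sigma^2$-orbits in $\Psi(U_{x',j})$ tend
to $\Psi(x')$, so $U=U_{x,j}$ for some $j$.

Conversely, by Lemma \ref{Lpetal} every $\sigma^2$-orbit in $\Psi(U_{x,j})$
enters exactly one petal. The petal entered is locally constant, and hence
constant on this connected set. So the petals at $\Psi(x)$ correspond
bijectively to the leaves at $x$. There are $l-1$ leaves at a marked point and
$2m-2$ at a chord. By Lemma \ref{Lpetal} the orders are $l$ and $m$. This
completes the proof of Theorem \ref{T1}.\qed

\subsection*{Cusps}

Consider a polynomial curve whose cusps have preimages $p_1,\dots,p_c$, with
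$c\geq0$. We first compute the kernel of $\d\Phi$. If $H=0$ in \eqref{H}, then
$\delta z/(pz')=\delta w/(pw')$. This rational function can have poles only at
the common zeros $p_j$ of $z'$ and $w'$, and they are at most simple. Its values
at $\infty$ and $0$ are $\delta r/r$ and $-\delta r/r$. So the kernel consists
of the variations
\begin{equation}\label{ker}
(\delta z,\delta w)=(pz',pw')\sum_{j=1}^c\kappa_j\,\frac{p+p_j}{p-p_j},
\qquad\kappa_j\in\C .
\end{equation}
It has dimension $c$. Hence the range of $\d\Phi$ is given by the $c$ obvious
conditions $H(p_j)=0$. In particular, $\d\Phi$ is invertible at smooth curves.

Along a growth solution, $H=1$ says that the outward normal velocity is
$1/(2|z'|)$. So the droplets $D_s$ increase. The product of the zeros of $z'$
has modulus $K(K-1)|t_K|r^{K-2}$, which is at most $1$. Thus $r$ is bounded, and
so are $s\le r^2$ and the diameter of $D_s$. By the Carath\'eodory kernel
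theorem the solution converges, as $s\uparrow s_*$, to a polynomial curve $z_*$
of degree $K$. This curve is singular, for otherwise the solution could be
continued.

The interiors of the $D_s$ are connected and nested, so they all lie in one face
of $z_*$. That face has area at least $\pi s_*$, which is the area of the whole
droplet. Hence there is only one face, and $z_*$ has no double points. This
proves the first half of Theorem \ref{T2}(a).

Now let $z_*$ be any polynomial curve with cusps of orders $l_1,\dots,l_c$,
$c\geq1$, and no double points. We find all the nearby curves with the same
$t_k$ and with $s=s_*-\lambda$, for small $\lambda>0$.

\medskip\noindent\emph{Step 1: reduction to $c$ equations.}
Choose a $c$-dimensional subspace $\mathcal N$ of the space of times, defined
over the reals and containing $\partial_s$, on which
$H\mapsto(H(p_1),\dots,H(p_c))$ is bijective at $z_*$. Use this map as linear
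coordinates $T=(T_1,\dots,T_c)$ on $\Phi(z_*)+\mathcal N$. Then
$\mathcal M=\Phi^{-1}(\Phi(z_*)+\mathcal N)$ is, near $z_*$, a complex manifold
with tangent space \eqref{ker}. We have to solve
\begin{equation}\label{Teq}
T_1=\dots=T_c=-\lambda\qquad\text{on }\mathcal M .
\end{equation}

At the $j$th cusp put $e_j=-p_j^2z_*''(p_j)/2$, and replace $z$ and $w$ by
\[
Z=\frac{z-z_*(p_j)}{e_j},\qquad W=\frac{w-w_*(p_j)}{\bar e_j}.
\]
At $z_*$ both equal $\theta^2+O(\theta^3)$. Let $\alpha_j$ be the critical value
of $Z$. The variation \eqref{ker} has $\delta\alpha_j=-4\kappa_j$ and
$\delta r=r_*\sum\kappa_j$. So the $\alpha_j$ are coordinates on $\mathcal M$,
and
\begin{equation}\label{r}
r=r_*-\frac{r_*}4\sum_j\alpha_j+O(|\alpha|^2).
\end{equation}

We now work at one cusp and drop the index $j$. Expand
$W=E(Z)+\sum_n\beta_n\xi^{2n+1}$ as in \eqref{beta}, with $\xi^2=Z-\alpha$. At
$z_*$ we have $\xi=\theta+\cdots$, $E(Z)=Z+O(Z^2)$, and $\beta_n=0$ for $n<l$.
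By \eqref{g},
\[
W\circ\iota_z-W=W\circ\iota_z-W\circ\iota_w=4ib\,\theta^{2l+1}+\cdots
\]
at $z_*$, so there $\beta_l=-2ib$.

By \eqref{H}, the variation of $W$ at fixed $Z$ is
$-iH/(2|e|^2\xi\,\partial_\theta\xi)$. We compare the coefficients of $\xi^{-1}$,
of the positive odd powers and of the even powers. On $\mathcal M$, near $z_*$,
this gives
\begin{align}
\d T_j&=-i|e|^2\beta_0\,\d\alpha+o(1)\,|\d T|,\label{A}\\
\d\beta_n&=(n+\tfrac32)\,\beta_{n+1}\,\d\alpha+O(|\d T|),\qquad
\d E=O(|\d T|).\label{B}
\end{align}

\medskip\noindent\emph{Step 2: scaling.}
For a point of $\mathcal M$ put $\varrho=\max_j|\alpha_j|^{l_j+1}$. Join it to
$z_*$ by the path with coordinates $u^{1/(l_j+1)}\alpha_j$, $0\le u\le1$. Let
$L$ be the length of the image of this path under $T$. Integrating \eqref{B} for
$n=l-1,\dots,0$ gives $\beta_n=O(\varrho^{(l-n)/(l+1)}+L)$ along the path. Then
\eqref{A} gives $L=O(\varrho)+o(1)L$, so $L=O(\varrho)$.

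We repeat the integration using $\beta_l=-2ib+o(1)$. As $\varrho\to0$, uniformly,
\begin{equation}\label{asym}
\begin{aligned}
\beta_n&=-2ib\binom{l+1/2}{l-n}\alpha^{l-n}
+o\big(\varrho^{(l-n)/(l+1)}\big)\qquad(0\le n\le l),\\
T_j&=-A_j\,\alpha_j^{\,l_j+1}+o(\varrho),\qquad
A_j=\frac{2b|e|^2}{l+1}\binom{l+1/2}{l}>0 .
\end{aligned}
\end{equation}
Moreover $E$ differs from its value at $z_*$ by $O(\varrho)$. The leading terms
are the self-similar profile of \cite{TWZ}. The error terms show that cusps of
different orders do not interact at this order.

By \eqref{asym}, every solution of \eqref{Teq} near $z_*$ has
$\varrho\asymp\lambda$ and
\begin{equation}\label{root}
\alpha_j=\lambda^{1/(l_j+1)}(y_j+o(1)),\qquad A_j\,y_j^{\,l_j+1}=1 .
\end{equation}
In the variables $\lambda^{-1/(l_j+1)}\alpha_j$, the holomorphic maps $T/\lambda$
converge locally uniformly. The roots in \eqref{root} are nondegenerate
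solutions of the limit system. So each choice of roots gives exactly one
solution for small $\lambda$, and it depends continuously on $\lambda$.

\medskip\noindent\emph{Step 3: reality and univalence.}
The real involution permutes the solutions of \eqref{Teq}. It replaces $\alpha$
by the conjugate of the critical value of $W$. This critical value is
\[
E(\alpha)+O(\beta_0^2)=\alpha+o(\lambda^{1/(l+1)}).
\]
So a solution is real if and only if all its roots $y_j$ are real.

For a real solution, let $\theta_c$ be the critical point of $Z$. The critical
point of $W$ is $\bar\theta_c$, so $\beta_0=4i\im\theta_c\,(1+o(1))$. By
\eqref{asym},
\begin{equation}\label{crit}
\im\theta_c=-\frac b2\binom{l+1/2}{l}\,y^l\,\lambda^{l/(l+1)}\,(1+o(1)).
\end{equation}
Univalence requires $\im\theta_c\le0$, that is, $y^l>0$. Since $y^{l+1}>0$, this
forces $y>0$. So at most one solution of \eqref{Teq} near $z_*$ is a polynomial
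curve, namely the one whose roots are all positive.

We check that this solution is a smooth polynomial curve. By \eqref{crit}, $z'$
has no zero on $\T$. A self-intersection of $z(\T)$ would lie near a cusp of
$z_*$. By \eqref{unit} it would give a zero of $\sum\beta_n\xi^{2n}$ at a real
value of $\theta$. As a function of $\xi^2$, this series has exactly $l$ zeros
near $0$. By \eqref{asym} they are $\xi^2=y\lambda^{1/(l+1)}(Y+o(1))$, where
\[
\sum_{n=0}^l\binom{l+1/2}{l-n}Y^n=0 .
\]
All the coefficients of this polynomial are positive, so $Y\notin[0,\infty)$.
On the other hand, such a zero has $|\xi|\asymp\lambda^{1/(2l+2)}$, and
$\xi=(\theta-\theta_c)(1+o(1))$. For real $\theta$, \eqref{crit} then gives
$\arg\xi^2=o(1)$. This is a contradiction.

Thus $z(\T)$ is a smooth Jordan curve. It is positively oriented, because
$s>0$. By the argument principle $z$ is univalent in $\E$. These curves form the
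final part of the unique growth solution which ends at $z_*$. This proves
Theorem \ref{T2}(a).

A diagram without chords has one face, and its weight is
$\sum\lfloor l_j/2\rfloor+\max(c-3,0)$. So Theorem \ref{T2}(b) follows from part
(a) and Theorem \ref{T1}.

\subsection*{$\tau$-functions}

By \eqref{r} and \eqref{root}, the growth solution which ends at $z_*$ satisfies
\[
\log r^2=\log r_*^2-\frac12\sum_{j=1}^c
\Big(\frac{s_*-s}{A_j}\Big)^{1/(l_j+1)}+o\big((s_*-s)^{1/(l+1)}\big),
\qquad l=\max_j l_j .
\]
All the terms of the sum are positive, so no cancellation occurs. Together with
\eqref{tau}, this proves Theorem \ref{T2}(c), with
\[
C=\frac12\sum_{j:\ l_j=l}A_j^{-1/(l+1)} .
\]
By \eqref{cuspineq}, a cusp of order $l$ requires
$\lfloor l/2\rfloor\le K-3$, that is, $l\le2K-5$. Every such $l$ occurs with
$c=1$. This proves the Corollary.\qed

As a check, take the cubic solution of \cite{MM} with $t_3=1/6$. It is
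$z=rp+r^2/(2p^2)$, with $s=r^2-r^4/2$, and it ends at $r_*=1$, $s_*=1/2$. Each of
its three cusps has $l=1$, $|e|=3/2$ and $b=1/3$, so $A_j=9/8$ and $C=\sqrt2$.
This agrees with the exact relation $r^2=1-\sqrt{2(s_*-s)}$.

\begin{thebibliography}{99}

\bibitem{MWZ} M. Mineev-Weinstein, P. B. Wiegmann and A. Zabrodin,
\emph{Integrable structure of interface dynamics}, Phys. Rev. Lett.
\textbf{84} (2000), 5106.

\bibitem{WZ} P. B. Wiegmann and A. Zabrodin, \emph{Conformal maps and
integrable hierarchies}, Commun. Math. Phys. \textbf{213} (2000), 523.

\bibitem{MM} L. Mart\'{\i}nez Alonso and E. Medina, \emph{Exact solutions of
integrable 2D contour dynamics}, Phys. Lett. B \textbf{610} (2005), 277.

\bibitem{EF} P. Elbau and G. Felder, \emph{Density of eigenvalues of random
normal matrices}, Commun. Math. Phys. \textbf{259} (2005), 433.

\bibitem{Sa} M. Sakai, \emph{Regularity of a boundary having a Schwarz
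function}, Acta Math. \textbf{166} (1991), 263.

\bibitem{Ho} S. D. Howison, \emph{Cusp development in Hele-Shaw flow with a free
surface}, SIAM J. Appl. Math. \textbf{46} (1986), 20.

\bibitem{TWZ} R. Teodorescu, P. Wiegmann and A. Zabrodin, \emph{Unstable
fingering patterns of Hele-Shaw flows as a dispersionless limit of the KdV
hierarchy}, arXiv:cond-mat/0502179.

\bibitem{Ch} S. Chang, \emph{Hele-Shaw flow near cusp singularities}, Ph.D.
thesis, California Institute of Technology, 2013.

\bibitem{LM1} S.-Y. Lee and N. G. Makarov, \emph{Topology of quadrature
domains}, J. Amer. Math. Soc. \textbf{29} (2016), 333.

\bibitem{LM2} S.-Y. Lee and N. G. Makarov, \emph{Sharpness of connectivity
bounds for quadrature domains}, arXiv:1411.3415.

\bibitem{LMM1} K. Lazebnik, N. G. Makarov and S. Mukherjee, \emph{Univalent
polynomials and Hubbard trees}, arXiv:1908.05813.

\bibitem{LMM2} K. Lazebnik, N. G. Makarov and S. Mukherjee, \emph{Bers slices in
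families of univalent maps}, arXiv:2007.02429.

\bibitem{LLM} Y. Luo, M. Lyubich and S. Mukherjee, \emph{A general dynamical
theory of Schwarz reflections, B-involutions, and algebraic correspondences},
arXiv:2408.00204.

\bibitem{LMaM} M. Lyubich, J. Mazor and S. Mukherjee, \emph{Antiholomorphic
correspondences and mating II: Shabat polynomial slices}, arXiv:2509.12357.

\bibitem{RM} Rashmita and S. Mukherjee, \emph{On topology and singularities of
quadrature domains}, arXiv:2509.21468.

\bibitem{Ha} P. Ha\"{\i}ssinsky, \emph{Chirurgie parabolique}, C. R. Acad. Sci.
Paris S\'er. I \textbf{327} (1998), 195.

\bibitem{LMMN} M. Lyubich, S. Merenkov, S. Mukherjee and D. Ntalampekos,
\emph{David extension of circle homeomorphisms, welding, mating, and
removability}, Mem. Amer. Math. Soc. (2025); arXiv:2010.11256.

\bibitem{Ep} A. Epstein, \emph{Infinitesimal Thurston rigidity and the
Fatou--Shishikura inequality}, arXiv:math/9902158.

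\bibitem{Mi} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed.,
Princeton University Press, 2006.

\bibitem{Po} A. Poirier, \emph{Hubbard forests}, Ergodic Theory Dynam. Systems
\textbf{33} (2013), 303.

\bibitem{CG} L. Carleson and T. W. Gamelin, \emph{Complex Dynamics}, Springer,
1993.

\end{thebibliography}
\end{document}
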